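\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{On Rings Without Maximal Subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

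\begin{abstract}
We classify all commutative rings that have no maximal subring and, more generally, all algebras over a Noetherian ring that have no maximal subalgebra. It follows that every ring of Krull dimension $\geq 2$ and every uncountable domain has a maximal subring, and that $\ZZ$ is the only Noetherian domain, other than a field, that has none. Furthermore, every domain $R$ of Kronecker dimension $\geq 2$ has exactly $2^{|R|}$ maximal subrings up to isomorphism. The classification extends to rings with a polynomial identity and, up to the case of division rings, to left Noetherian rings.
\end{abstract}

\maketitle

\section{Introduction}

Except in Section~\ref{sec:noncomm}, rings are commutative. They have an identity, which is shared by their subrings. A \emph{maximal subring} of a ring $R$ is a maximal element among the proper subrings. Ferrand and Olivier \cite{FO} showed that a maximal subring $A\subsetneq R$ is of one of two kinds. Either $R$ is a finite $A$-module, or $\Spec R\to\Spec A$ is an open immersion that misses exactly one closed point. Following Maubach and Stampfli \cite{MS}, we call $A$ \emph{non-extending} in the first case and \emph{extending} in the second.

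The non-extending maximal subrings of an arbitrary ring are known, see \cite{DMPP} and \cite[Section~2]{MS}. The extending maximal subalgebras were classified in \cite{MS} for affine curves and for $k[t,t^{-1},y]$, where $k$ is an algebraically closed field. For a general ring there is a more basic question. Zorn's Lemma does not apply to proper subrings, and some rings, like $\ZZ$ and $\overline{\FF}_p$, have no maximal subring at all.

\begin{problem}
Determine all rings that have no maximal subring.
\end{problem}

This problem has been studied in a series of papers by Azarang and Karamzadeh. They solved it for fields \cite{AK11}. For a set $S$ of prime numbers, let $\FF_{p,S}\subseteq\overline{\FF}_p$ be the union of those $\FF_{p^n}$ for which all prime divisors of $n$ lie in $S$. These are exactly the fields without a maximal subring. For other rings there are many sufficient conditions. A maximal subring exists if $R$ is reduced and $|R|>2^{2^{\aleph_0}}$, or if $R$ is Noetherian and $|R|>2^{\aleph_0}$ \cite{AK12}. It exists if $R$ is not a Jacobson ring, or is an uncountable factorial domain \cite{Az13}. It exists if some unit of $R$ is not integral over $\ZZ$, or if $R$ is a one-dimensional domain of cardinality $2^{2^{\aleph_0}}$ \cite{Az20}. To our knowledge, it has remained open whether every uncountable domain, or even every two-dimensional Noetherian domain, has a maximal subring.

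We solve the problem completely. The earlier existence results for extending maximal subrings start from a suitable unit. We use instead an element that is invertible only approximately, with respect to a valuation.

\begin{example}[see Proposition~\ref{prop:dense}]
The only units of $\ZZ[x]$ are $\pm1$. Let $\alpha\in\QQ_p$ be transcendental and close to $1/p$. Under $x\mapsto\alpha$ the number $p$ becomes an approximate inverse of $x$, the ring $\ZZ[x]$ becomes dense in $\QQ_p$, and
\[
\{\, f\in\ZZ[x] \mid f(\alpha)\in\ZZ_p \,\}
\]
is an extending maximal subring of $\ZZ[x]$.
\end{example}

By \cite[Section~4]{MS}, an affine curve with a single place at infinity has no extending maximal subalgebra. It turns out that this and integrality are the only obstructions, for any algebra over any Noetherian ring.

\begin{definition}
Let $D$ be a domain of transcendence degree one over a subfield $k$, not necessarily finitely generated. A \emph{place at infinity} of $D$ is a valuation ring of its quotient field that contains $k$ but not $D$.

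Let $\Lambda$ be a ring. A domain $D$ which is a $\Lambda$-algebra is \emph{exceptional over $\Lambda$} if
\begin{enumerate}[a)]
\item $D$ is integral over $\Lambda$, or
\item the image of $\Lambda$ in $D$ is a field, over which $D$ has transcendence degree one and exactly one place at infinity.
\end{enumerate}
If no base ring is mentioned, it is $\ZZ$.
\end{definition}

Thus the exceptional domains are the subfields of the fields $\overline{\FF}_p$, the subrings of the ring of all algebraic integers, and the domains of transcendence degree one over some $\FF_p$ with one place at infinity. Here is the main result.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{intro:main}
A ring $R$ has no maximal subring if and only if the following conditions hold:
\begin{enumerate}[i)]
\item $R/\pp$ is exceptional for every prime ideal $\pp$;
\item the residue fields at the maximal ideals are of the form $\FF_{p,S}$ and are pairwise non-isomorphic;
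\item $M=M^2+pR$ for every maximal ideal $M$, where $p$ is the characteristic of $R/M$.
\end{enumerate}
\end{theorem}

In particular, every ring of Krull dimension $\geq2$ and every uncountable domain has a maximal subring. So does every reduced ring of cardinality $>2^{\aleph_0}$, and this bound is optimal. For Noetherian rings, Theorem~\ref{intro:main} and Minkowski's discriminant theorem give a short list. We write $W_n(\kappa)$ for the ring of Witt vectors of length $n$ over $\kappa$.

\begin{theorem}[see Corollary~\ref{cor:noeth}]\label{intro:noeth}
The Noetherian rings without a maximal subring are
\[
\prod_{i=1}^s W_{n_i}(\FF_{p_i,S_i})
\qquad\text{and}\qquad
\ZZ\times\prod_{i=1}^s W_{n_i}(\FF_{p_i,S_i}) ,
\]
where $s\geq0$, $n_i\geq1$, the pairs $(p_i,S_i)$ are distinct and, in the second case, all $S_i$ are non-empty.
\end{theorem}

Without the Noetherian hypothesis there are one-dimensional domains without a maximal subring in every characteristic. We construct them in Section~\ref{sec:examples}.

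Theorem~\ref{intro:main} has a version for algebras over any Noetherian ring (Theorem~\ref{thm:relative}). Its proof also yields an analogue of Krull's description of the integral closure, with maximal subrings in the role of valuation rings.

\begin{theorem}[see Theorem~\ref{thm:krull}]
Let $\Lambda$ be a Noetherian subring of a domain $R$ that is not exceptional over $\Lambda$. Then the integral closure of $\Lambda$ in $R$ is the intersection of the extending maximal subrings of $R$ that contain $\Lambda$.
\end{theorem}

Next we count maximal subrings. The \emph{Kronecker dimension} of a domain is the transcendence degree of its quotient field over the prime field, increased by one in characteristic zero. In Kronecker dimension one we list all extending maximal subrings in Section~\ref{sec:dimone}. In higher dimension their number is as large as it can be, even up to isomorphism.

\begin{theorem}[see Theorem~\ref{thm:count}]
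A domain $R$ of Kronecker dimension $\geq2$ has $2^{|R|}$ pairwise non-isomorphic extending maximal subrings with zero conductor.
\end{theorem}

For comparison, Azarang and Parsa \cite{AP} found infinitely many isomorphism classes of maximal subrings in a field $K$ of characteristic zero, and at least $|K|$ classes in an infinite field $K$ with fewer than $|K|$ automorphisms. Our proof uses a non-archimedean version of Wilkie's Liouville functions \cite{Wi,Ko}.

Finally, in Section~\ref{sec:noncomm} we extend Theorem~\ref{intro:main} to all rings with a polynomial identity. We also show that a left Noetherian ring without a maximal subring either appears in Theorem~\ref{intro:noeth} or maps onto a non-commutative division ring. We do not decide which division rings have a maximal subring; see \cite{Az26} for that question.

\section{Some general facts about maximal subrings}

We write $Q(R)$ for the quotient field of a domain $R$. A \emph{valuation} $v$ of a field is always non-trivial and real-valued, and $\OO_v$ denotes its valuation ring. The rings $\OO_v$ are the one-dimensional valuation rings of the field, and each of them is a maximal subring of it. A valuation extends to every field extension: take the Gauss extension along a transcendence basis and then any extension to the remaining algebraic part.

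If $I$ is an ideal of $R$, then the maximal subrings of $R/I$ correspond to the maximal subrings of $R$ that contain $I$, and this correspondence respects the two kinds. The \emph{conductor} of a subring $A\subseteq R$ is the largest ideal of $R$ contained in $A$.

\subsection{The two kinds of maximal subrings}

We use the following two known results.

\begin{theorem}[{\cite[Th\'eor\`eme~2.2, Lemme~3.2, Proposition~3.3]{FO}}]\label{thm:FO}
Let $A$ be a maximal subring of $R$. There is a unique maximal ideal $\mm$ of $A$, called the crucial maximal ideal, such that $A_\qq=R_\qq$ for all prime ideals $\qq\neq\mm$ of $A$. If $A$ is extending, then $\mm R=R$, the conductor $\pp$ is a prime ideal of $R$, and $(A/\pp)_\mm$ is a one-dimensional valuation ring.
\end{theorem}

\begin{proposition}[{\cite[Section~2]{MS}, see also \cite[Corollary~II.2]{DMPP}}]\label{prop:nonext}
The non-extending maximal subrings of a ring $R$ are exactly the following, where $M$ and $M'$ denote maximal ideals of $R$:
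\begin{enumerate}[a)]
\item $\{\,r \mid \sigma(r+M)=r+M'\,\}$, for $M\neq M'$ and an isomorphism $\sigma\colon R/M\to R/M'$;
\item the kernel of a derivation $R\to R/M$ that does not vanish on $M$;
\item the preimage of a maximal subfield of $R/M$.
\end{enumerate}
\end{proposition}

\subsection{Approximate inverses}

All extending maximal subrings in this article come from the next lemma. The case $xy=1$ is the argument of \cite[Theorem~2.19]{AK12}.

\begin{lemma}\label{lem:key}
Let $R$ be a domain, let $v$ be a valuation of $Q(R)$ and let $A=R\cap\OO_v$. Assume that $x,y\in R$ satisfy
\[
v(x)<0<v(1-xy) .
\]
Then $R=A[x]$, and $A$ lies in an extending maximal subring of $R$ that does not contain $x$.
\end{lemma}

\begin{proof}
Put $z=1-xy$. Since $v(xy)=0$, both $y$ and $z$ have positive value. For $r\in R$ and $n\geq1$ we have
\begin{equation}\label{eq:binom}
r=r(z+xy)^n=\sum_{i=0}^n\binom ni\,(r y^iz^{n-i})\,x^i .
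\end{equation}
For large $n$ all elements $ry^iz^{n-i}$ lie in $A$. Hence $R=A[x]$.

By Zorn's Lemma there is a subring $A'\supseteq A$ that is maximal among those not containing $x$. Since $A'[x]=R$, it is a maximal subring. Suppose that $R$ is a finite $A'$-module. Then $y^nR$ and $z^nR$ lie in $A'$ for large $n$. But $y^n$ and $z^n$ generate the unit ideal of $R$, so $A'=R$, a contradiction.
\end{proof}

The next proposition restates the known link between extending maximal subrings and valuations (see \cite{FO,CDL}) in terms of density.

\begin{proposition}\label{prop:dense}
Let $R$ be a domain and $K=Q(R)$. The extending maximal subrings of $R$ with zero conductor are exactly the rings $A=R\cap\OO_v$, where $v$ is a valuation of $K$ for which $R$ is dense in $K$. For such a ring there are $y,z\in A$ such that exactly one prime ideal $\mm$ of $A$ contains $y$ and $z$, and we have $A_\mm=\OO_v$.
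\end{proposition}

\begin{proof}
Let $R$ be dense with respect to $v$. Then $A\neq R$. For any $x\in R\setminus A$, an element $y\in R$ close to $x^{-1}$ satisfies the hypothesis of Lemma~\ref{lem:key}. Hence $A$ is maximal and extending. The conductor is zero, since $v(ax^n)\to-\infty$ for $a\neq0$. Fix such $x,y$ and put $z=1-xy$. A prime ideal of $A$ that contains $y$ and $z$ is not in the image of $\Spec R$, so it is the crucial maximal ideal $\mm$. This applies to the ideal of elements of positive value. Thus $A_\mm\subseteq\OO_v$. Moreover $Q(A)=K$, since every $r\in R$ satisfies $y^nr\in A$ for large $n$. As $A_\mm$ is a one-dimensional valuation ring, we get $A_\mm=\OO_v$.

Conversely, let $A$ be an extending maximal subring with zero conductor and crucial maximal ideal $\mm$. By Theorem~\ref{thm:FO} we have $\mm\neq0$, hence $Q(A)=K$, and $A_\mm=\OO_v$ for a valuation $v$ of $K$. Since $\mm R=R$, we have $R\not\subseteq\OO_v$, and so $A=R\cap\OO_v$ by maximality. The closure $\overline R$ of $R$ in $K$ is a subring. For $s\in A\setminus\mm$ choose $s'\in A$ with $1-ss'\in\mm$. Then
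\[
s^{-1}=s'\sum_{n\geq0}(1-ss')^n\in\overline R .
\]
Thus $\overline R$ contains $\OO_v$ properly, and therefore $\overline R=K$.
\end{proof}

\begin{lemma}\label{lem:algebraic}
Let $R_0\subseteq R$ be an algebraic extension of domains and let $v$ be a valuation of $Q(R)$. If $R_0$ is dense in $Q(R_0)$, then $R$ is dense in $Q(R)$.
\end{lemma}

\begin{proof}
The closure of $R$ is a subring of $Q(R)$ that contains $Q(R_0)$ and is algebraic over it. Hence it is a field. Since it contains $R$, it is $Q(R)$.
\end{proof}

\section{The one-dimensional case}\label{sec:dimone}

Here we carry the description of curves in \cite[Section~4]{MS} over to domains that need not be finitely generated. A place at infinity is a one-dimensional valuation ring, and we identify it with a corresponding valuation.

\begin{lemma}\label{lem:curve}
Let $R$ be a domain of transcendence degree one over a subfield $k$, and let $v$ be a place at infinity of $R$.
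\begin{enumerate}[a)]
\item If $v$ is the only place at infinity, then for every $t\in R$ that is transcendental over $k$ we have $v(t)<0$, and $R$ is integral over $k[t]$.
\item Otherwise there is a non-zero $s\in R$ with $v(s)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The element $t$ has a pole. This pole is a place at infinity, so it is $v$. Hence every valuation ring of $Q(R)$ that contains $k[t]$ contains $R$.

b) Let $v'$ be a second place at infinity. Choose a finitely generated $k$-subalgebra $R_0\subseteq R$ such that $v$ and $v'$ restrict to different places at infinity of $R_0$. By the Riemann--Roch Theorem there is a non-zero $g\in Q(R_0)$ with a zero at $v$ and with no pole except at $v'$. Then $g$ is integral over $R_0$. Hence there is a non-zero $c\in R_0$ with $cR_0[g]\subseteq R_0$. Take $s=cg^n$ for large $n$.
\end{proof}

\begin{corollary}\label{cor:exceptional}
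A domain that is exceptional over $\Lambda$ has no extending maximal $\Lambda$-subalgebra with zero conductor.
\end{corollary}

\begin{proof}
Suppose that the domain $R$ has such a subalgebra. By Proposition~\ref{prop:dense}, $R$ is dense in $Q(R)$ for a valuation $v$ that is non-negative on $\Lambda$. So $v$ takes both negative and positive values on $R\setminus\{0\}$. The negative values show that $R$ is not integral over $\Lambda$. If the image of $\Lambda$ is a field $k$ and the transcendence degree is one, then $v$ is a place at infinity. A non-zero element of positive value is transcendental over $k$, so $v$ is not the only place at infinity by Lemma~\ref{lem:curve}~a).
\end{proof}

\begin{proposition}\label{prop:dimone}
Let $R$ be a domain of Kronecker dimension one. If $R$ is exceptional, then it has no extending maximal subring. Otherwise, $V\mapsto R\cap V$ is a bijection from the set of valuation rings of $Q(R)$ that do not contain $R$ onto the set of extending maximal subrings of $R$. These sets are then non-empty, and all these subrings have zero conductor.
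\end{proposition}

\begin{proof}
Every non-zero prime ideal of $R$ is the centre of a valuation of $Q(R)$. Every such valuation has, after scaling, values in $\QQ$, and its residue field is algebraic over a finite field. Hence the quotients of $R$ by non-zero prime ideals are algebraic over finite fields. By Corollary~\ref{cor:exceptional}, every extending maximal subring has zero conductor, and there is none if $R$ is exceptional.

Let $R$ be non-exceptional. Then $R$ is not integral over $\ZZ$, so there is a valuation $v$ with $v(x)<0$ for some $x\in R$. By Proposition~\ref{prop:dense} it suffices to show that $R$ is dense for every such $v$. There is a non-zero $s\in R$ with $v(s)>0$: take a prime number in characteristic zero, and use Lemma~\ref{lem:curve}~b) otherwise. Let $r\in R$ be non-zero. Some product $u=r^ax^bs^c$ with $a\geq1$ and $b,c\geq0$ has value zero. After replacing $u$ by a power we have $v(1-u)>0$. Then $u^{-1}=\sum_{n\geq0}(1-u)^n$ lies in the closure of $R$, and so does $r^{-1}\in u^{-1}R$.
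\end{proof}

\section{Existence of extending maximal subalgebras}

In this section $\Lambda$ is a Noetherian ring and $R$ is an arbitrary $\Lambda$-algebra. We determine the intersection of all extending maximal $\Lambda$-subalgebras of $R$.

\begin{theorem}\label{thm:krull}
For $x\in R$ the following statements are equivalent:
\begin{enumerate}[i)]
\item some extending maximal $\Lambda$-subalgebra of $R$ does not contain $x$;
\item there is a prime ideal $\pp$ of $R$ such that $R/\pp$ is not exceptional over $\Lambda$ and the class of $x$ in $R/\pp$ is not integral over $\Lambda$.
\end{enumerate}
In particular, $R$ has no extending maximal $\Lambda$-subalgebra if and only if $R/\pp$ is exceptional over $\Lambda$ for every prime ideal $\pp$.
\end{theorem}

The essential step is the construction of an approximate inverse.

\begin{proposition}\label{prop:inverse}
Assume that $\Lambda\subseteq R$ are domains and that $R$ is not exceptional over $\Lambda$. If $x\in R$ is not integral over $\Lambda$, then there are $y\in R$ and a valuation $v$ of $Q(R)$ such that
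\[
\Lambda\subseteq\OO_v \qquad\text{and}\qquad v(x)<0<v(1-xy) .
\]
\end{proposition}

\begin{proof}
We use twice the following fact: every non-zero prime ideal of a Noetherian domain $B$ is the centre of a discrete valuation of $Q(B)$ that is non-negative on $B$, see \cite[Proposition~7.1.7]{EGA}.

i) \emph{We may assume that $\Lambda$ is not a field.} Let $\Lambda=k$ be a field. Then $x$ is transcendental over $k$. It is enough to find a transcendental $s\in R$ such that $x$ is not integral over $k[s]$, because then we can replace $\Lambda$ by $k[s]$. If $R$ has transcendence degree $\geq2$, take $s$ algebraically independent of $x$. Otherwise let $w$ be a pole of $x$. It is not the only place at infinity, so Lemma~\ref{lem:curve}~b) gives a non-zero $s\in R$ with $w(s)>0$. This $s$ is transcendental, and $\OO_w$ contains $k[s]$ but not $x$.

ii) \emph{A first valuation.} As $x$ is not integral over $\Lambda$, the element $x^{-1}$ lies in a maximal ideal $\nn$ of $\Lambda[x^{-1}]$. The map $\Lambda\to\Lambda[x^{-1}]/\nn$ is surjective, so $\mm=\nn\cap\Lambda$ is a maximal ideal. By i) it contains an element $c\neq0$. Let $w$ be a discrete valuation with centre $\nn$ on $\Lambda[x^{-1}]$. Then $w(c)>0>w(x)$. Hence there are integers $a,b\geq1$ such that
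\[
u=c^ax^b\in R \qquad\text{satisfies}\qquad w(u)=0 .
\]

iii) \emph{A second valuation.} The centre $P$ of $w$ on $\Lambda[u]$ contains $\mm$ but not $u$. The domain $\Lambda[u]/P$ is finitely generated over the field $\Lambda/\mm$. Hence there is a maximal ideal $N\supseteq P$ of $\Lambda[u]$ with $u\notin N$. Choose $h\in\Lambda[u]$ with $1-hu\in N$. Note that $c\in N$. Take a discrete valuation with centre $N$ on $\Lambda[u]$ and extend it to a valuation $v$ of $Q(R)$. From $v(c)>0=v(u)$ we get $v(x)<0$. The element $y=hc^ax^{b-1}$ lies in $R$, and $v(1-xy)=v(1-hu)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:krull}]
Assume i), and let $\pp$ be the conductor of such a subalgebra. By Corollary~\ref{cor:exceptional}, $R/\pp$ is not exceptional over $\Lambda$. By Proposition~\ref{prop:dense}, some valuation of $Q(R/\pp)$ is non-negative on $\Lambda$ and negative on the class of $x$. This gives ii).

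Assume ii). Apply Proposition~\ref{prop:inverse} and Lemma~\ref{lem:key} to $R/\pp$ and to the image of $\Lambda$ in it. The preimage in $R$ of the resulting maximal subring is as required in i).

The last statement follows, since a domain that is not exceptional over $\Lambda$ contains an element that is not integral over $\Lambda$.
\end{proof}

\begin{remark}
The hypothesis that $\Lambda$ is Noetherian cannot be dropped. Let $\Lambda$ be a valuation ring that is not a field and has no prime ideal of height one. Then $Q(\Lambda)$ is not exceptional over $\Lambda$. Its $\Lambda$-subalgebras are the localizations of $\Lambda$ at prime ideals, and none of them is maximal.
\end{remark}

\section{Classification of the rings without maximal subrings}

\subsection{The general case}

We first state the classification over an arbitrary Noetherian base and then make it explicit over $\ZZ$.

\begin{theorem}\label{thm:relative}
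Let $\Lambda$ be a Noetherian ring. A $\Lambda$-algebra $R$ has no maximal $\Lambda$-subalgebra if and only if the following conditions hold:
\begin{enumerate}[i)]
\item $R/\pp$ is exceptional over $\Lambda$ for every prime ideal $\pp$;
\item the residue fields at the maximal ideals are pairwise non-isomorphic as $\Lambda$-algebras, and none has a maximal subfield containing the image of $\Lambda$;
\item for every maximal ideal $M$, every $\Lambda$-derivation $R\to R/M$ vanishes on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:krull}, condition i) says that there is no extending maximal $\Lambda$-subalgebra. Conditions ii) and iii) say that none of the subrings in Proposition~\ref{prop:nonext} contains the image of $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:main}
A ring $R$ has no maximal subring if and only if the following conditions hold:
\begin{enumerate}[i)]
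\item $R/\pp$ is exceptional for every prime ideal $\pp$;
\item the residue fields at the maximal ideals are of the form $\FF_{p,S}$ and are pairwise non-isomorphic;
\item $M=M^2+pR$ for every maximal ideal $M$, where $p$ is the characteristic of $R/M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We assume i) and compare the other conditions with those of Theorem~\ref{thm:relative} for $\Lambda=\ZZ$. By Lemma~\ref{lem:curve}~a), an exceptional domain is an integral extension of $\FF_p$, of $\ZZ$ or of $\FF_p[t]$. So for a maximal ideal $M$, the field $\kappa=R/M$ is algebraic over some $\FF_p$.

A field is finite over each of its maximal subfields. Hence $\kappa$ has a maximal subfield if and only if its Galois group over $\FF_p$ has a non-trivial finite subgroup. The torsion-free profinite quotients of $\widehat\ZZ$ are the groups $\prod_{\ell\in S}\ZZ_\ell$, and they correspond to the fields $\FF_{p,S}$. This identifies the two conditions ii).

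Every derivation $R\to\kappa$ vanishes on $M^2+pR$. Conversely, $R/(M^2+pR)$ is a local $\FF_p$-algebra whose maximal ideal $V$ has square zero. Since $\kappa$ is separable algebraic over $\FF_p$, Hensel's Lemma shows that this algebra is $\kappa\oplus V$. If $V\neq0$, then a non-zero $\kappa$-linear form on $V$ gives a derivation $R\to\kappa$ that does not vanish on $M$. This identifies the two conditions iii).
\end{proof}

\begin{corollary}\label{cor:size}
A ring $R$ has a maximal subring in each of the following cases:
\begin{enumerate}[a)]
\item $R$ has Krull dimension $\geq2$;
\item $R$ is an uncountable domain;
\item $R$ is reduced and $|R|>2^{\aleph_0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $R$ have no maximal subring. Each $R/\pp$ is an integral extension of $\FF_p$, $\ZZ$ or $\FF_p[t]$. So it is a countable Jacobson domain of dimension $\leq1$. This proves a) and b).

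It also shows that every prime ideal is an intersection of countably many maximal ideals. By Theorem~\ref{thm:main}~ii) there are at most $2^{\aleph_0}$ maximal ideals, and hence $|\Spec R|\leq2^{\aleph_0}$. Choose a subset $B\subseteq R$ with $|B|\leq2^{\aleph_0}$ that maps onto every $R/\pp$ and has different intersections with different prime ideals.

The space $\Spec R$ is compact in the constructible topology, and every set $V(r)$ with $r\in R$ is open and closed. The Boolean algebra $\mathcal B$ generated by the sets $V(b)$, $b\in B$, separates points. By compactness it consists of all open and closed sets. For $r\in R$ the sets $V(r-b)$, $b\in B$, cover $\Spec R$, and finitely many of them suffice. If $R$ is reduced, then $r$ is determined by the corresponding finitely many pairs $(b,V(r-b))\in B\times\mathcal B$. Hence $|R|\leq2^{\aleph_0}$.
\end{proof}

\subsection{The Noetherian case}

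\begin{corollary}\label{cor:noeth}
A Noetherian ring has no maximal subring if and only if it is isomorphic to one of the rings in Theorem~\ref{intro:noeth}. In particular, such a ring is countable, and the only such domains are $\ZZ$ and the fields $\FF_{p,S}$.
\end{corollary}

\begin{proof}
The listed rings satisfy the conditions of Theorem~\ref{thm:main}. Conversely, let $R$ be Noetherian without a maximal subring. By condition iii) and Nakayama's Lemma, the maximal ideal of each $R_M$ is generated by the residue characteristic $p$. So $R_M$ is Artinian, or it is a discrete valuation ring with uniformizer $p$. In particular the irreducible components of $\Spec R$ are disjoint, and $R$ is a finite product of Artinian local rings and of one-dimensional Dedekind domains of characteristic zero.

An Artinian factor has a perfect residue field $\kappa$ and maximal ideal $(p)$. By Cohen's structure theorem it is a quotient $W_n(\kappa)$ of the Witt ring of $\kappa$.

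Let $D$ be a Dedekind factor. By condition i) it is integral over $\ZZ$, so it is the integral closure of $\ZZ$ in an algebraic extension $L$ of $\QQ$. Let $L_0\subseteq L$ be a number field. Every finite prime of $L_0$ lies below a maximal ideal $M$ of $D$. It is unramified over $\QQ$, because $p$ is a uniformizer of $D_M$. By Minkowski's theorem $L_0=\QQ$. Hence $D=\ZZ$.

Condition ii) now gives the restrictions on the factors.
\end{proof}

\section{Examples of rings without maximal subrings}\label{sec:examples}

The examples below show that both kinds of one-dimensional exceptional domains occur in Theorem~\ref{thm:main}, and that Corollary~\ref{cor:size} is optimal.

\begin{proposition}
Let $R_0$ be the ring of integers of a number field, or let $R_0=\FF_p[t]$. There is an infinite algebraic extension of $K_0=Q(R_0)$ in which the integral closure $R$ of $R_0$ has no maximal subring.
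\end{proposition}

\begin{proof}
Let $P_1,P_2,\ldots$ be the maximal ideals of $R_0$. We construct finite separable extensions $K_0\subsetneq K_1\subsetneq\cdots$. Let $R_n$ be the integral closure of $R_0$ in $K_n$, and let $\Sigma_n$ be the finite set of maximal ideals of $R_n$ above $P_1,\ldots,P_n$. To each $P\in\Sigma_n$ we attach a label, which is a finite set of prime numbers. We require that the labels be distinct, and that the label of $P$ contain all prime divisors of the degree of $R_n/P$ over its prime field. In characteristic $p$ we also require that $R_n$ have only one place at infinity.

Suppose that $K_n$ and its labels are given. Let $d$ be twice the product of all primes that occur in a label. For $P\in\Sigma_n$ let $f_P$ be the product of the primes in its label, and put $e_P=d/f_P\geq2$. The completion of $K_n$ at $P$ has a separable field extension with residue degree $f_P$ and ramification index $e_P$. Indeed, take the unramified extension of degree $f_P$ and adjoin a root of $X^{e_P}+\pi X+\pi$, where $\pi$ is a uniformizer. In characteristic $p$, choose also a separable field extension of degree $d$ of the completion at infinity. By weak approximation and Krasner's Lemma there is a separable extension $K_{n+1}$ of $K_n$ of degree $d$ with these finitely many completions. Each of the places considered has a unique extension to $K_{n+1}$. The extension of $P\in\Sigma_n$ keeps the label of $P$, and the ideals above $P_{n+1}$ receive new labels that meet the requirements.

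Let $R=\bigcup_nR_n$. It is integral over $\ZZ$ or has one place at infinity, so condition i) of Theorem~\ref{thm:main} holds. Let $M$ be a maximal ideal of residue characteristic $p$. For large $n$ the ideal $M\cap R_n$ lies in $\Sigma_n$, and its label $S$ does not depend on $n$. By construction $R/M=\FF_{p,S}$, and different maximal ideals have different labels. This gives ii). Finally, $R_M$ is a valuation ring whose value group is a dense subgroup of $\QQ$. Hence $M=M^2$, which gives iii).
\end{proof}

\begin{example}
Fix $p$ and let $S$ run through all non-empty sets of prime numbers. The ring
\[
R=\FF_p\cdot1+\bigoplus_S\FF_{p,S}\ \subseteq\ \prod_S\FF_{p,S}
\]
is reduced and has cardinality $2^{\aleph_0}$. Its prime ideals are the kernels of the projections and the direct sum, which has residue field $\FF_p=\FF_{p,\emptyset}$. Every $r\in R$ satisfies $r^n=r$ for some $n>1$, so every ideal equals its square. By Theorem~\ref{thm:main}, $R$ has no maximal subring.

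For non-reduced rings there is no bound on the cardinality: the square-zero extension $\ZZ\oplus V$ has no maximal subring for any $\QQ$-vector space $V$, compare \cite[Example~3.19]{AK12}.
\end{example}

\section{The number of maximal subrings in higher dimension}

Throughout this section $R$ is a domain of Kronecker dimension $\geq2$. We put $K=Q(R)$ and denote by $k_0$ the prime field of $K$.

\begin{theorem}\label{thm:count}
The domain $R$ has $2^{|R|}$ pairwise non-isomorphic extending maximal subrings with zero conductor.
\end{theorem}

We first reduce the theorem to the construction of many valued fields with finitely many marked elements. This construction is easy in finite transcendence degree. In infinite transcendence degree it rests on a transcendence result, which allows us to store an arbitrary subset of a cardinal in a valuation.

\subsection{Reduction to marked valuations}

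\begin{lemma}\label{lem:marked}
Let $n\geq1$ and let $(v_i,a_i)_{i\in I}$ be a family with $|I|=2^{|R|}$, where $a_i\in K^n$ and $v_i$ is a valuation for which $R$ is dense in $K$. Assume that for $i\neq j$ no automorphism of $K$ maps $\OO_{v_i}$ onto $\OO_{v_j}$ and $a_i$ to $a_j$. Then Theorem~\ref{thm:count} holds for $R$.
\end{lemma}

\begin{proof}
Put $A_i=R\cap\OO_{v_i}$ and choose $y_i,z_i\in A_i$ as in Proposition~\ref{prop:dense}. Fix $i_0\in I$. For every $i$ with $A_i\simeq A_{i_0}$ choose an isomorphism $\varphi_i\colon A_i\to A_{i_0}$. It extends to an automorphism of $K$. Suppose that
\[
\varphi_i(y_i,z_i,a_i)=\varphi_j(y_j,z_j,a_j)\quad\text{in } K^{n+2} .
\]
Then $\varphi_j^{-1}\varphi_i$ maps the unique prime ideal of $A_i$ containing $y_i,z_i$ onto the unique prime ideal of $A_j$ containing $y_j,z_j$. So it maps $\OO_{v_i}$ onto $\OO_{v_j}$ and $a_i$ to $a_j$, whence $i=j$. Thus each isomorphism class accounts for at most $|K^{n+2}|=|R|$ indices. Since $|R|<2^{|R|}$, there are $2^{|R|}$ classes.
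\end{proof}

\subsection{Finite transcendence degree}

\begin{proof}[Proof of Theorem~\ref{thm:count} in finite transcendence degree]
Here $R$ is countable. Let $x_1,\ldots,x_n\in R$ be a transcendence basis of $K$ over $k_0$, and let $R_0$ be the subring that it generates. We consider the following field embeddings $\iota$.
\begin{itemize}
\item In characteristic zero we have $n\geq1$. We fix a prime $p$ and take all $\iota\colon Q(R_0)\to\QQ_p$ with $\iota(x_1)\notin\ZZ_p$.
\item In characteristic $p$ we have $n\geq2$. We take all $\iota\colon Q(R_0)\to\FF_p((t))$ such that $\iota(x_1)=t^{-1}$ and $\iota(x_2)$ is a uniformizer.
\end{itemize}
A non-empty open subset of the target field has $2^{\aleph_0}$ elements, and only countably many of them are algebraic over a given countable subfield. So there are $2^{\aleph_0}$ such embeddings.

The closure of $\iota(R_0)$ contains $\ZZ_p$, respectively $\FF_p[[\iota(x_2)]]=\FF_p[[t]]$. It also contains $\iota(x_1)$, so it is the whole target field. Pull the valuation back to $Q(R_0)$ and extend it to a valuation $v_\iota$ of $K$. By Lemma~\ref{lem:algebraic}, $R$ is dense in $K$.

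The ring $\OO_{v_\iota}\cap Q(R_0)$ determines $\iota$. Indeed, $\iota$ is continuous, and it is prescribed on the dense subfield $\QQ$, respectively $\FF_p(x_1)$. Hence Lemma~\ref{lem:marked} applies with $a_\iota=(x_1,\ldots,x_n)$.
\end{proof}

\subsection{A transcendence lemma}

Let $F$ be any field. Let $(\Omega,v)$ be a complete, algebraically closed valued field that extends $F((t))$ with its $t$-adic valuation. Put $e_n=2^{n!}$, so that $e_{n+1}=e_n^{\,n+1}$. For $z\in\Omega$ with $v(z)=0$ define
\[
f(z)=\sum_{n\geq1}t^{e_n}z^n\in\Omega .
\]
The next lemma is a non-archimedean analogue of the Schanuel property of the Liouville functions of Wilkie \cite{Wi}, see also \cite{Ko}. We need it in every characteristic and give a direct proof.

\begin{lemma}\label{lem:liouville}
If $z_1,\ldots,z_m\in\Omega$ are distinct elements of value zero, then
\[
L=F(t,z_1,\ldots,z_m,f(z_1),\ldots,f(z_m))
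\]
has transcendence degree at least $m+1$ over $F$.
\end{lemma}

\begin{proof}
We may assume $m\geq1$. By the Vandermonde determinant there are $b_{ij}\in L$ with $\sum_{j=1}^m b_{ij}z_j^{\,l}=\delta_{il}$ for $1\leq i,l\leq m$. For an integer $N\geq m+1$ put $c_0=t$ and
\[
c_i=\sum_{j=1}^m b_{ij}\,z_j^{-N}\Big(f(z_j)-\sum_{n=1}^Nt^{e_n}z_j^n\Big)\in L ,\qquad 1\leq i\leq m .
\]
The factor next to $b_{ij}$ equals $\sum_{l\geq1}t^{e_{N+l}}z_j^{\,l}$. Therefore
\[
v(c_i-t^{e_{N+i}})\geq e_{N+m+1}+\min_j v(b_{ij}) .
\]
The $b_{ij}$ do not depend on $N$. So for large $N$ we have $v(c_i)=e_{N+i}$ for $1\leq i\leq m$.

Let $D=e_N^{\,m+1}$. In the sequence $v(c_0)=1,v(c_1),\ldots,v(c_m)$, each term is at least $D$ times the preceding one. Hence $(D-1)\sum_{i<j}v(c_i)<v(c_j)$ for all $j$. It follows that the $D^{m+1}$ monomials
\begin{equation}\label{eq:monomials}
c_0^{a_0}c_1^{a_1}\cdots c_m^{a_m} ,\qquad 0\leq a_i<D ,
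\end{equation}
have distinct values. Since $v$ is trivial on $F$, they are linearly independent over $F$.

Let $W\subseteq L$ be the $F$-span of $1$, $t$ and all $z_j^{\pm1}$, $f(z_j)$, $b_{ij}$. Let $W^d$ be the span of the products of $d$ elements of $W$. Suppose that $L$ has transcendence degree at most $m$. Then the graded algebra $\bigoplus_dW^d$ has dimension at most $m+1$. So there is a constant $C$ with $\dim_FW^d\leq Cd^m$ for all $d\geq1$. Each $c_i$ lies in $W^{3e_N}$, so the monomials \eqref{eq:monomials} lie in $W^{3(m+1)De_N}$. We obtain
\[
D^{m+1}\leq C\,(3(m+1)De_N)^m ,\qquad\text{that is,}\qquad e_N\leq C\,(3(m+1))^m .
\]
This is false for large $N$.
\end{proof}

\begin{corollary}\label{cor:recover}
Let $Z\subseteq F^\ast$. The elements $f(z)$, $z\in Z$, are algebraically independent over $F(t)$. If $E\subseteq\Omega$ is an algebraic extension of the field that they generate over $F(t)$, then
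\[
Z=\{\,z\in E \mid v(z)=0 \text{ and } f(z)\in E\,\} .
\]
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{lem:liouville} for elements of $F^\ast$. Let $z$ belong to the set on the right. Then $z$ and $f(z)$ are algebraic over $F(t,f(z_1),\ldots,f(z_m))$ for some distinct $z_1,\ldots,z_m\in Z$. This field has transcendence degree $m+1$ over $F$. If $z\notin Z$, this contradicts Lemma~\ref{lem:liouville} for the $m+1$ elements $z_1,\ldots,z_m,z$. The other inclusion is clear.
\end{proof}

\subsection{Infinite transcendence degree}

\begin{proof}[Proof of Theorem~\ref{thm:count} in infinite transcendence degree]
Let $T\subseteq R$ be a transcendence basis of $K$ over $k_0$. Its cardinality is $\lambda=|R|$. Let $F=k_0(u_\alpha\mid\alpha<\lambda)$ be a rational function field in $\lambda$ variables, and take $\Omega$ and $f$ as above. For every subset $X\subseteq\lambda$ put
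\[
Z_X=\{\,u_\alpha\mid\alpha<\lambda\,\}\cup\{\,u_\alpha u_\beta^2\mid\alpha<\beta<\lambda\,\}\cup\{\,u_\alpha^2\mid\alpha\in X\,\} ,
\]
and let $K_X\subseteq F((t))$ be the field generated over $F(t)$ by the $f(z)$, $z\in Z_X$.

i) \emph{Construction of a valuation $v_X$.} Choose a bijection $Z_X\to F(t)\times\NN$, $z\mapsto(g_z,n_z)$, and put
\[
T_X=\{\,u_\alpha\mid\alpha<\lambda\,\}\cup\{t\}\cup\{\,g_z+t^{n_z}f(z)\mid z\in Z_X\,\} .
\]
This set has cardinality $\lambda$ and generates the field $K_X$. It is algebraically independent over $k_0$ by Corollary~\ref{cor:recover}. It is dense in $F((t))$, because it approximates every element of $F(t)$. A bijection $T\to T_X$ gives an isomorphism $k_0(T)\to K_X$, which we extend to an embedding $\iota_X\colon K\to\Omega$. Let $v_X=v\circ\iota_X$ and $t_X=\iota_X^{-1}(t)$. With respect to $v_X$, the subring generated by $T$ is dense in $k_0(T)$. By Lemma~\ref{lem:algebraic}, $R$ is dense in $K$.

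ii) \emph{The pair $(v_X,t_X)$ determines $X$.} Suppose that an automorphism of $K$ maps $\OO_{v_X}$ onto $\OO_{v_Y}$ and $t_X$ to $t_Y$. It induces an isomorphism $\psi\colon\iota_X(K)\to\iota_Y(K)$ that fixes $t$ and respects the valuation rings. In particular, $\psi$ is a homeomorphism. By Corollary~\ref{cor:recover}, $Z_X$ is the set of those units $z$ of the valuation ring of $\iota_X(K)$ for which the series $\sum t^{e_n}z^n$ converges in $\iota_X(K)$. The same holds for $Y$. Hence $\psi(Z_X)=Z_Y$.

The $u_\alpha$ are exactly the elements of $Z_X$ that are not a product of two or three elements of $Z_X$, and likewise for $Z_Y$. So $\psi(u_\alpha)=u_{\pi(\alpha)}$ for a permutation $\pi$ of $\lambda$. The elements $u_\alpha u_\beta^2$ show that $\pi$ preserves the order. As $\lambda$ is well ordered, $\pi$ is the identity. The elements $u_\alpha^2$ now show that $X=Y$.

Thus Lemma~\ref{lem:marked} applies to the family $(v_X,t_X)_{X\subseteq\lambda}$.
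\end{proof}

We can now say which ideals of an arbitrary ring are conductors of extending maximal subrings. Special cases for affine algebras were obtained in \cite{Az20}.

\begin{corollary}
An ideal $\pp$ of a ring $B$ is the conductor of an extending maximal subring if and only if $\pp$ is prime and $B/\pp$ is not exceptional. If $B$ has Krull dimension $\geq2$, then it has at least $2^{\aleph_0}$ maximal subrings.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:FO} and Corollary~\ref{cor:exceptional}. It is sufficient by Proposition~\ref{prop:dimone} and Theorem~\ref{thm:count}, since domains of Kronecker dimension zero are exceptional. For the last statement, choose $\pp$ with $\dim B/\pp\geq2$. Then $B/\pp$ has Kronecker dimension $\geq2$, and Theorem~\ref{thm:count} applies.
\end{proof}

\section{Non-commutative rings without maximal subrings}\label{sec:noncomm}

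From now on rings are associative but need not be commutative, and ideals are two-sided. Having no maximal subring still passes to quotients. By Zorn's Lemma, a ring that is finitely generated over a proper subring has a maximal subring. Earlier existence results in this setting, mainly for rings that are integral over their centre, can be found in \cite{Az24}.

\begin{lemma}\label{lem:squarezero}
Let $R$ be a ring without a maximal subring, and let $I$ be a minimal ideal such that $I^2=0$ and $R/I$ is commutative. Then $R$ is commutative.
\end{lemma}

\begin{proof}
Put $C=R/I$. Then $I$ is a simple module over the commutative ring $C\otimes_\ZZ C$. For $a\in R$, the map $[a,-]$ restricts to an endomorphism of this module, which is zero or bijective.

Suppose that it is bijective for some $a$, and let $A$ be the centralizer of $a$. Since $[a,R]\subseteq I=[a,I]$, we have $R=A\oplus I$. A subring that contains $A$ properly meets $I$ in a non-zero ideal of $R$, so it equals $R$. Thus $A$ is maximal, a contradiction.

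Hence $I$ is central, and $I\simeq C/M$ for a maximal ideal $M$ of $C$. Each map $[a,-]$ induces a derivation $C\to C/M$. By Theorem~\ref{thm:main} this derivation vanishes on $M$, and $C/M$ is algebraic over a finite field. So the derivation is zero.
\end{proof}

\begin{theorem}
Let $R$ be a left Noetherian ring that does not map onto a non-commutative division ring. Then $R$ has no maximal subring if and only if it is one of the commutative rings in Theorem~\ref{intro:noeth}.
\end{theorem}

\begin{proof}
Let $R$ have no maximal subring. By Corollary~\ref{cor:noeth} it suffices to show that $R$ is commutative. Every maximal left ideal $L$ is two-sided, compare \cite{Az24}. Indeed, otherwise $A=\{\,r\mid Lr\subseteq L\,\}$ is a proper subring containing $L$, and it is maximal since $R=L+Lr$ for all $r\notin A$. So each $R/L$ is a division ring, hence a field.

Therefore the ideal $I$ generated by all commutators lies in the Jacobson radical. If $I\neq0$, then $I^2\neq I$ by Nakayama's Lemma. Choose an ideal $I'$ that is maximal with $I^2\subseteq I'\subsetneq I$. By Lemma~\ref{lem:squarezero}, $R/I'$ is commutative. This gives $I\subseteq I'$, a contradiction.
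\end{proof}

A \emph{PI ring} is a ring that satisfies a monic polynomial identity with integer coefficients. We use the theorems of Kaplansky, Posner and Rowen in the following form, see \cite[Chapter~13]{MR}. A primitive PI ring is simple and finite-dimensional over its centre. If $R$ is a prime PI ring with centre $C$, then every non-zero ideal of $R$ meets $C$ non-trivially, and $R$ embeds into $R\otimes_CQ(C)$, which is finite-dimensional over $Q(C)$.

\begin{theorem}
A PI ring $R$ has no maximal subring if and only if the following conditions hold:
\begin{enumerate}[i)]
\item $R/P$ is a commutative exceptional domain for every prime ideal $P$;
\item the quotients by the maximal ideals are of the form $\FF_{p,S}$ and are pairwise non-isomorphic;
\item $M\cap M'=MM'+pR$ for all maximal ideals $M,M'$, possibly equal, that contain the same prime number $p$.
\end{enumerate}
\end{theorem}

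\begin{proof}
Assume that $R$ has no maximal subring.

For i) we may assume that $R$ is prime, with centre $C$. Suppose that $C$ is not exceptional. By Proposition~\ref{prop:inverse} there are a valuation $v$ of $Q(C)$ and $x,y\in C$ with $v(x)<0<v(1-xy)$. Fix a $Q(C)$-basis of $R\otimes_CQ(C)$. Let $A\subseteq R$ be the subring of those elements whose left multiplication matrix has entries in $\OO_v$. Then $x\notin A$, and formula \eqref{eq:binom} shows that $R=A[x]$. So $R$ has a maximal subring, a contradiction.

Thus $C$ is exceptional, and in particular its Jacobson radical $J(C)$ is zero. The inverse of a central unit is central, so $J(R)\cap C\subseteq J(C)=0$. Hence $J(R)=0$. Every primitive quotient of $R$ is finite over its centre and has no maximal subring, so it equals its centre. Therefore $R=C$. This proves i). Condition ii) follows from Theorem~\ref{thm:main}, applied to the quotient of $R$ by the intersection of all prime ideals.

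Suppose that iii) fails for $M,M'$. In $R'=R/(MM'+pR)$, the image $I$ of $M\cap M'$ is non-zero and satisfies $MI=IM'=0$. It is a module over $B=R/M\otimes_{\FF_p}R/M'$, and its submodules are ideals of $R'$. The ring $B$ is a directed union of finite products of fields, so its localizations at maximal ideals $\nn$ are fields. Hence $I/\nn I=I_\nn\neq0$ for some $\nn$, and $I$ has a simple quotient. After passing to a quotient of $R'$, we may assume that $I$ is a minimal ideal. By Lemma~\ref{lem:squarezero}, $R'$ is commutative. Then $M+M'$ annihilates $I$, so $M=M'$. Now $I$ is a non-zero maximal ideal of $R'$ with $I^2+pR'=0$. This contradicts Theorem~\ref{thm:main}.

Conversely, assume i), ii) and iii), and suppose that $A$ is a maximal subring of $R$. The conditions pass to quotients, so we may assume that $A$ contains no non-zero ideal of $R$. If $R$ is semiprime, then it is commutative by i), and we contradict Theorem~\ref{thm:main}. So there is an ideal $I\neq0$ with $I^2=0$. We have $A+I=R$. Hence $A\cap I$ is an ideal of $R$, and therefore $R=A\oplus I$. The same holds for every non-zero ideal inside $I$, so $I$ is minimal.

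It follows that the left annihilator $M$ and the right annihilator $M'$ of $I$ are prime ideals. Thus $I$ is a simple module over the commutative ring $R/M\otimes_\ZZ R/M'$. By i) and Lemma~\ref{lem:curve}~a), this ring is integral over a finitely generated ring. So its quotient by the annihilator of $I$ is a field algebraic over some $\FF_p$. Both $R/M$ and $R/M'$ embed into this field. Hence $M$ and $M'$ are maximal ideals containing $p$. The projection $\delta\colon R=A\oplus I\to I$ is a derivation, and it vanishes on $MM'+pR$ because $MI=IM'=0$. But $\delta$ is the identity on $I\subseteq M\cap M'$. This contradicts iii).
\end{proof}

\begin{example}
Let $N$ be the set of strictly upper triangular $3\times3$ matrices over $\QQ$. The ring $R=\ZZ\cdot1+N$ is a non-commutative PI ring. Its prime ideals are $N$ and the ideals $pR$, so it has no maximal subring.
\end{example}

\end{document}
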